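\documentclass[prd,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\lslash}[1]{#1\llap/}
\newcommand{\Eq}[1]{Eq.\ (\ref{#1})}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Rp}{R_{\rm pair}}

\begin{document}

\title{Allowed range of the electromagnetic moments of Majorana particles
of any spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The electromagnetic vertex function of a massive Majorana particle of spin $s$
contains $2s$ anapole form factors, whose values are left undetermined by
Lorentz and gauge invariance. The set of static values compatible with
analyticity and with the unitarity limit on pair production is determined here
exactly, for every spin and for every ratio of the mass $m$ to the threshold
$\Lambda\geq 2m$ of the form factors. It is an ellipsoid. Its size is fixed by
a geometric mean of the spectral function of the current, and its shape by an
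explicit finite matrix, which is evaluated in closed form for $s\leq 2$, and
for all spins when $\Lambda=2m$ or $\Lambda\gg m$. Every anapole moment of a
light particle is at most of order $m^{2s-1}/\Lambda^{2s+1}$, and the best
coefficient is obtained. The result extends to the $6s+1$ moments of a particle
that is not self-conjugate. For a charged particle it gives an upper limit on
$\Lambda/m$, with an asymptotically optimal constant, and a limit on the
gyromagnetic ratio.
\end{abstract}
\maketitle

\section{Introduction and Summary}

A particle that is its own antiparticle can couple to a single photon in very
few ways. For spin 1/2 only the anapole term survives\cite{spinhalf}. For spin
$s$ there are $2s$ terms, the anapole and its higher multipoles, and none of
them is possible for a massless particle unless $s=1/2$\cite{boudjema}. The
spin-3/2 vertex function was studied by Nieves\cite{nieves}, who required it to
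be built from the Lorentz generators of the Rarita-Schwinger (RS)
representation and obtained two terms. These couplings are of current interest
for dark matter. Choi, Jeong, Kang and Shin\cite{choi} have written the $2s$
covariant vertices and studied the leading ones up to spin 2. Ibarra and
Yonar\cite{ibarra} have used all three spin-3/2 form factors, derived
experimental limits on them and calculated them in two models.

The kinematic part of the problem is thus well understood. Covariants free of
kinematic singularities and zeros were constructed long ago for arbitrary
spins\cite{fbw}, and systematic multipole bases are also
available\cite{bases}. In all such parametrizations the moments are arbitrary
numbers. On the other hand, unitarity is known to limit the timelike form
factors of a particle of any spin\cite{spectral}, and analyticity can carry
limits of that kind to zero momentum transfer\cite{meiman}. Our purpose is to
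complete the general description of the vertex function by finding exactly
which values of the moments these two principles allow.

We consider the matrix element of the current, in units of $e$ and to lowest
order in $e$, between two states of a particle of mass $m>0$ and spin
$s\geq1/2$,
\begin{equation}
j^\mu=\langle p'|J^\mu(0)|p\rangle\,,\qquad
q=p-p'\,,\qquad Q=p+p'\,,\qquad t=q^2\,.
\end{equation}
Here $J^\mu$ may also be a separately conserved part of the current, such as
that of a new sector. In the Majorana case $j^\mu$ is described by the form
factors $F_0,\ldots,F_{2s-1}$ defined in \Eq{general}, and $F_0(0)$ is the
ordinary anapole moment. We denote by $R(t)$ the cross section for $e^+e^-$
annihilation into all the states created by $J^\mu$, divided by
$4\pi\alpha^2/3t$, and by $\Rp(t)$ the part due to a pair of our particles. We
impose two conditions.
\begin{itemize}
\item[(A)] The form factors are real analytic in the plane cut along
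$t\geq\Lambda^2$, where $\Lambda\geq2m$. They obey the mild growth condition
stated in Section \ref{s:disk}, which admits any power behavior.
\item[(U)] $\Rp(t)\leq R(t)$ for $t>\Lambda^2$.
\end{itemize}
With $\Lambda=2m$, (A) is the usual assumption for the lightest particle of a
sector. With $\Lambda>2m$ it describes couplings induced by heavier charged
states, when the rescattering of the light pair is neglected. We define $r$ and
$\bar R$ by
\begin{equation}
\label{rRbar}
\frac{\Lambda}{m}=\frac{1+r}{\sqrt r}\quad(0<r\leq1)\,,\qquad
\ln\bar R=\frac{\Lambda}{\pi}\int_{\Lambda^2}^\infty
\frac{dt\,\ln R(t)}{t\sqrt{t-\Lambda^2}}\,,
\end{equation}
where the integral is assumed to converge absolutely. Thus $\bar R$ is a
geometric mean of $R$. The dimensionless moments are
\begin{equation}
\label{tau}
\tau_k=\sqrt8\,\Lambda^2\left(\frac{\Lambda}{m}\right)^{2s-1}
(1+r)^{k-2s-1/2}\,F_k(0)\,.
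\end{equation}

Our main result is that form factors which satisfy (A) and (U) and have
prescribed real values $F_k(0)$ exist \emph{if and only if}
\begin{equation}
\label{main}
\sum_{k,l=0}^{2s-1}\tau_k\,(\Omega^{-1})_{kl}\,\tau_l\leq\bar R\,.
\end{equation}
The positive matrix $\Omega$ depends only on $s$ and $r$, and is given in
\Eq{Omega}. For spin 3/2, where the vertex function is
\begin{equation}
\label{RSvertex}
\Gamma_{\alpha\beta\mu}=
-F_0\,g_{\alpha\beta}(q^2\gamma_\mu-q_\mu\lslash{q})\gamma_5
+\frac{1}{2m}\left[q^2(g_{\mu\alpha}q_\beta+g_{\mu\beta}q_\alpha)
-2q_\mu q_\alpha q_\beta\right]\left[iF_1+(F_0-F_2)\gamma_5\right],
\end{equation}
the condition reads
\begin{equation}
\label{main32}
\frac{2(24+r^2)}{45}\,\tau_0^2+\frac23\,\tau_1^2
+\frac{16\left[5\tau_2-(1-r^2)\tau_0\right]^2}{15(24+r^2)}\leq\bar R\,.
\end{equation}
The two-term vertex of Ref.\ \cite{nieves} corresponds to the plane $F_0=3F_2$
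through this ellipsoid. For any spin, \Eq{main} implies
\begin{equation}
\label{dipole}
|F_0(0)|\leq\frac{(1+r)^{2s+1/2}}{\Lambda^2}
\left(\frac{m}{2\Lambda}\right)^{2s-1}
\left[\binom{4s}{2s-1}\frac{\bar R}{8}\right]^{1/2},
\end{equation}
with a coefficient that cannot be lowered as $m/\Lambda\to0$. This is a
quantitative form, at nonzero mass, of the theorem on massless particles quoted
above.

The method goes back to Meiman and Okubo\cite{meiman}. A version for several
coupled amplitudes has been used in Compton scattering\cite{guiasu}, and the
orthogonality argument of Section \ref{s:region} comes from prediction
theory\cite{helson}. The difficulty here is that the combinations of form
factors that diagonalize the pair rate obey kinematic constraints at two
points, $t=0$ and $t=4m^2$, and the number of constraints grows with the spin.
To our knowledge neither the region (\ref{main}) nor its counterpart for
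charged particles of arbitrary spin has been obtained before. We claim no
novelty for the number of form factors or for the existence of a basis without
kinematic constraints.

In Section \ref{s:form} we write the vertex function in a suitable basis and
relate it to the RS forms. In Section \ref{s:pair} we calculate the pair rate
and express it on the unit circle. Section \ref{s:implications} contains the
proof of \Eq{main} and the evaluation of $\Omega$, and in Section
\ref{s:discussion} we treat particles that are not self-conjugate. Two
algebraic derivations are left to the appendices.

\section{Parametrization of the vertex function}
\label{s:form}

\subsection{General form}

We put $N=2s$ and $n=N-1$. Following Bargmann and Wigner, we represent the
particle by the product of $N$ copies of a Dirac spinor $u(p,\xi)$, where
$\xi=(x,y)^\top$ is the spinor at rest and $\bar uu=\xi^\dagger\xi$. For the
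final state we write $\xi'^\dagger=(x',y')$. Then $j^\mu$ is a homogeneous
polynomial of degree $N$ in $(x,y)$ and also in $(x',y')$. The coefficient of
$x'^{\,i'}y'^{\,N-i'}x^iy^{N-i}$ is $[\binom Ni\binom N{i'}]^{1/2}$ times the
amplitude between the states with spin projections $i-s$ and $i'-s$. The states
have the usual relativistic normalization.

In terms of the bilinears
\begin{equation}
S=\bar u'u\,,\qquad P=i\bar u'\gamma_5u\,,\qquad
V^\mu=\bar u'\gamma^\mu u\,,\qquad A^\mu=\bar u'\gamma^\mu\gamma_5u\,,
\end{equation}
the most general conserved matrix element is
\begin{equation}
\label{general}
j^\mu=2m\,(tA^\mu-q^\mu\,q\cdot A)\,f_F+2m\,V^\mu f_M+Q^\mu f_H\,,
\end{equation}
where
\begin{equation}
f_F=\sum_{k=0}^nF_k(t)S^{n-k}P^k\,,\qquad
f_M=\sum_{k=0}^nM_k(t)S^{n-k}P^k\,,\qquad
f_H=\sum_{k=0}^NH_k(t)S^{N-k}P^k\,.
\end{equation}
This is a basis of the kind constructed in Ref.\ \cite{fbw}. The property that
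we need is proved in Appendix \ref{a:basis}: if a conserved vertex function is
a finite sum of covariants polynomial in the momenta, with coefficients
analytic in some domain of $t$, then the $6s+1$ form factors are analytic in
that domain. Conversely, any choice of analytic form factors gives such a
vertex function.

\subsection{Breit frame amplitudes}

We take $p=m(a,0,0,b)$ and $p'=m(a,0,0,-b)$, with $a=\cosh\eta$ and
$b=\sinh\eta$, so that
\begin{equation}
a^2=1-\frac{t}{4m^2}\,,\qquad b^2=-\frac{t}{4m^2}\,.
\end{equation}
In the Dirac representation the upper and lower components of $u$ are
$\cosh(\eta/2)\xi$ and $\sinh(\eta/2)\sigma_3\xi$, and for $u'$ the sign of
$\eta$ is reversed. With $X=x'x$, $Y=y'y$, and $v^\pm=(v^1\pm iv^2)/2$ for any
vector, we find
\begin{align}
S&=a(X+Y)\,,&(V^0,V^3,V^+,V^-)&=(X+Y,\;0,\;-b\,x'y,\;b\,y'x)\,,\nonumber\\
P&=ib(X-Y)\,,&(A^0,A^3,A^+,A^-)&=(0,\;X-Y,\;a\,x'y,\;a\,y'x)\,.
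\label{bilinears}
\end{align}
In particular $q\cdot A=2imP$ and $tA^\mu-q^\mu q\cdot A=tA_\perp^\mu$, where
$A_\perp$ is the part of $A$ in the 1--2 plane. Therefore $j^3=0$ and
\begin{equation}
\label{breit}
j^+=2m\,x'y\,(taf_F-bf_M)\,,\qquad j^-=2m\,y'x\,(taf_F+bf_M)\,,\qquad
j^0=\frac{2m}{a}f_E\,,
\end{equation}
where
\begin{equation}
\label{Ek}
f_E=\sum_{k=0}^NE_kS^{N-k}P^k\,,\qquad E_k=M_k+a^2H_k\,,\qquad M_N\equiv0\,.
\end{equation}
The charge is $Z=E_0(0)$, and the magnetic moment in units of $e/2m$ is
$\mu=M_0(0)$. Up to normalization, $F_k(0)$ is the anapole moment of multipole
order $k+1$ (see Appendix \ref{a:norms}).

\subsection{Self-conjugate (Majorana) particles}

Interchanging the initial and final states turns $S$, $P$, $V$ and $A$ into
their complex conjugates. Hermiticity therefore makes all the form factors real
for $t<0$. If the particle is self-conjugate, the crossed matrix element must
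in addition acquire the sign $(-1)^N$ when the two particles are exchanged. By
the Majorana flip relations, $S$, $P$ and $A$ are odd under the exchange and
$V$ is even. The vector $Q$ is odd and $q$ is even. Hence the $F_k$ terms have
the required sign and all the others have the opposite one, which gives
$M_k=H_k=0$. These are the $2s$ terms of Ref.\ \cite{boudjema}.

\subsection{Spin 3/2}

The RS spinor that corresponds to $\xi$ is
$U^\beta=\sqrt{2m}\,\varepsilon^\beta u$. In the order $(0,3,+,-)$, the
components of the polarization vectors are
\begin{equation}
\varepsilon=\tfrac{1}{\sqrt2}(2bxy,\;2axy,\;y^2,\;-x^2)\,,\qquad
\varepsilon'^*=\tfrac{1}{\sqrt2}(-2bx'y',\;2ax'y',\;-x'^2,\;y'^2)\,.
\end{equation}
Comparing with \Eq{bilinears}, and taking $\epsilon^{0123}=+1$, we obtain
\begin{eqnarray}
\varepsilon'^*\cdot\varepsilon&=&-(S^2+P^2)\,,\nonumber\\
\left[q^2(g_{\mu\alpha}q_\beta+g_{\mu\beta}q_\alpha)
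-2q_\mu q_\alpha q_\beta\right]\varepsilon'^{*\alpha}\varepsilon^\beta
&=&-2imt\,A_{\perp\mu}P\,,\nonumber\\
i(q_\beta\epsilon_{\alpha\mu\nu\lambda}-q_\alpha\epsilon_{\beta\mu\nu\lambda})
q^\nu Q^\lambda\,\varepsilon'^{*\alpha}\varepsilon^\beta
&=&-2mt\,A_{\perp\mu}S\,.
\end{eqnarray}
The first two relations show that
$j_\mu=\bar U'^\alpha\Gamma_{\alpha\beta\mu}U^\beta$ with the vertex function
of \Eq{RSvertex}. Its three tensors are those of Ref.\ \cite{ibarra}, whose
form factors are $A_1=-F_0$, $A_2=(F_2-F_0)/m$ and $A_3=-iF_1/m$ with our sign
of $q$. The third relation shows that the vertex of Ref.\ \cite{nieves}, with
coefficients called $F$ and $G$ there, has $(F_0,F_1,F_2)=m(-3F,2G,-F)$.

The restriction $F_0=3F_2$ is not needed to avoid mixing with the spin-1/2
components of the RS spinor. Any vertex function can be multiplied on both
sides by the spin-3/2 projectors, which are polynomials in the on-shell
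momenta. This removes the mixing and leaves $j_\mu$ unchanged.

\section{Pair production}
\label{s:pair}

\subsection{The rate for arbitrary spin}

The crossed channel is reached by $\eta\to\eta+i\pi/2$, followed by a complex
boost along the third axis to the center of mass frame. Up to phases, the
spinors become those of a particle and an antiparticle, $j^\pm$ are unchanged,
and $j^0$ becomes the longitudinal component. We can therefore use \Eq{breit}
with
\begin{equation}
b=\frac{i\sqrt t}{2m}\,,\qquad a=\beta b\,,\qquad\beta=\sqrt{1-4m^2/t}\,.
\end{equation}
By the rule given in Section \ref{s:form}, the sum of the squared amplitudes
contained in $x'yf$ or $y'xf$, for $f=\sum_jf_jX^jY^{n-j}$, is
\begin{equation}
\label{norm}
\|f\|^2=\sum_{j=0}^n\frac{|f_j|^2}{w_j}\,,\qquad
w_j=\binom Nj\binom N{j+1}\,.
\end{equation}
For a polynomial $f=\sum_jf_jX^jY^{N-j}$ without such a prefactor the sum is
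$\|f\|_0^2=\sum_j|f_j|^2/\binom Nj^2$. Two-body phase space gives
$\Rp=\nu\beta\sum|\vec\jmath\,|^2/4t$, where $\nu=1/2$ for identical particles
and $\nu=1$ otherwise. The interference of $f_F$ and $f_M$ cancels in
$|j^1|^2+|j^2|^2=2|j^+|^2+2|j^-|^2$, and so
\begin{equation}
\label{rate}
\Rp=\nu\beta\left[t^2\beta^2\|f_F\|^2+\|f_M\|^2
+\frac{\|f_E\|_0^2}{4|ab|^2}\right].
\end{equation}
For a pointlike Dirac particle this is $\beta(1+2m^2/t)$, as it should be.

We write $S^{n-k}P^k=a^{n-k}b^ke_k$, with
\begin{equation}
e_k=i^k(X+Y)^{n-k}(X-Y)^k\,.
\end{equation}
Let $G$ be the matrix of scalar products of the $e_k$ in the norm (\ref{norm}),
and let $K=G^{-1}$. The exchange $X\leftrightarrow Y$ preserves the norm and
multiplies $e_k$ by $(-1)^k$. Hence $G_{kl}$ and $K_{kl}$ vanish for odd $k-l$,
and they are real. Expanding the monomials $X^jY^{n-j}$ in the $e_k$ gives
\begin{equation}
\label{K}
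\sum_{k,l}K_{kl}\,u^kv^l=4^{-n}\sum_{j=0}^nw_j
\left[(1-iu)(1+iv)\right]^j\left[(1+iu)(1-iv)\right]^{n-j}\,.
\end{equation}
In particular, by the Vandermonde identity,
\begin{equation}
\label{K00}
K_{00}=4^{-n}\sum_jw_j=4^{-n}\binom{2N}{N-1}\,.
\end{equation}
For $s=1/2$ and $s=1$, $K$ is the unit matrix. The next two cases are
\begin{equation}
\label{Kexamples}
K_{s=3/2}=\frac{3}{16}\begin{pmatrix}5&0&1\\0&8&0\\1&0&5\end{pmatrix},\qquad
K_{s=2}=\frac18\begin{pmatrix}7&0&3&0\\0&15&0&3\\3&0&15&0\\0&3&0&7\end{pmatrix}.
\end{equation}
As a check, $F_0=F_2=1$ with the other form factors zero gives
$\|f_F\|^2=\frac29|b|^4(5-2\beta^2+5\beta^4)$ for $s=3/2$, and
$\frac1{12}|b|^6\beta^2(7-6\beta^2+15\beta^4)$ for $s=2$. These are the factors
found in Eqs.\ (4.3) and (4.4) of Ref.\ \cite{choi}.

\subsection{The rate on the unit circle}
\label{s:disk}

Let $\kappa=\sqrt{\Lambda^2-t}$, with positive real part, and
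$\kappa_0=\sqrt{\Lambda^2-4m^2}$. We define
\begin{equation}
z=\frac{\kappa-\Lambda}{\kappa+\Lambda}\,,\qquad
B=\frac{\kappa-\kappa_0}{\kappa+\kappa_0}=\frac{z+r}{1+rz}\,,\qquad
\hat a=\frac{\kappa+\kappa_0}{2m}\,,\qquad
\hat b=\frac{\kappa+\Lambda}{2m}\,.
\end{equation}
The variable $z$ maps the cut plane onto the unit disk, with $t=0$ at $z=0$ and
$t=4m^2$ at $z=-r$. We have
\begin{equation}
\label{ab}
a^2=B\hat a^2\,,\qquad b^2=z\hat b^2\,,\qquad
\hat a|_{z=0}=\hat b|_{z=-r}=\frac1{\sqrt r}\,,\qquad
\hat b|_{z=0}=\frac{\Lambda}{m}\,.
\end{equation}
On the cut $|B|=1$, $z=e^{i\vartheta}$ and $t=\Lambda^2/\sin^2(\vartheta/2)$.
We denote the average over $\vartheta$ by $\av{\cdots}$, so that
$\ln\bar R=\av{\ln R}$.

We use the following standard facts\cite{duren}. An \emph{outer} function has
no zeros in the disk, and the logarithm of its modulus is the Poisson integral
of its boundary values. Any boundary modulus with an integrable logarithm
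belongs to an outer function. Functions with positive real part, such as
$\hat a$ and $\hat b$, are outer, and so are their real powers. The
\emph{Smirnov class} consists of the quotients of bounded analytic functions by
bounded outer functions. It contains the outer functions and the space $H^2$ of
functions with square summable Taylor coefficients, and it is closed under sums
and products. A member that is bounded on the circle is bounded in the disk.

The growth condition in (A) is that the form factors belong to this class. That
is so if they are continuous up to the cut except for power growth at infinity
and at finitely many branch points. Conditions on the circle are understood to
hold almost everywhere.

For a Majorana particle \Eq{rate} is $\Rp=8m^4|a|^3|b|\,\|f_F\|^2$. We
introduce
\begin{equation}
\label{gtheta}
g_k=\sqrt8\,m^2\,\hat a^{\,n-k+3/2}\,\hat b^{\,k+1/2}F_k\,,\qquad
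\theta_k=B^{\lfloor(n-k)/2\rfloor}z^{\lfloor k/2\rfloor}\,.
\end{equation}
The $g_k$ satisfy (A) if and only if the $F_k$ do, and $g_k(0)=\tau_k$. By
\Eq{ab}, $a^{n-k}b^k$ is equal on the cut to
$\hat a^{\,n-k}\hat b^{\,k}\theta_k$ times a phase that depends only on the
parity of $k$. This phase drops out of the rate, because $G$ does not connect
even and odd indices. Thus
\begin{equation}
\label{W}
\Rp=g^\dagger Wg\,,\qquad W_{kl}=\theta_k^*\,G_{kl}\,\theta_l\,.
\end{equation}
At each point of the circle $W$ has the same positive eigenvalues as $G$.

\section{Implications of analyticity and unitarity}
\label{s:implications}

\subsection{The allowed region}
\label{s:region}

For a real vector $\tau$ let
\begin{equation}
\label{I}
I(\tau)=\min\left\{\av{g^\dagger Wg}\,:\;g_k\in H^2,\;g(0)=\tau\right\}.
\end{equation}
The norm that appears here is equivalent to that of $H^2$, so the minimum is
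reached by a unique function $\tilde g$. Since $G$ is real and the $\theta_k$
have real coefficients, $\tilde g(z^*)^*$ is also a minimizer, and therefore
$\tilde g$ is real analytic. We now show that $\tau$ is allowed if and only if
$I(\tau)\leq\bar R$. Let $\phi$ be the outer function with $|\phi|^2=R$ on the
circle and $\phi(0)=\bar R^{1/2}$. It too is real analytic.

Suppose first that $g$ satisfies (A) and (U). The function
$g'=\bar R^{1/2}g/\phi$ is in the Smirnov class and obeys
$g'^\dagger Wg'\leq\bar R$ on the circle. It is therefore bounded, and belongs
to $H^2$. Since $g'(0)=\tau$, averaging gives $I(\tau)\leq\bar R$.

Suppose conversely that $I(\tau)\leq\bar R$. For $j\geq1$ we can add any complex
multiple of $z^j\tilde g$ to $\tilde g$ without changing its value at the
origin. Minimality then requires
\begin{equation}
\av{z^j\,\tilde g^\dagger W\tilde g}=0\qquad(j\geq1)\,.
\end{equation}
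The function $\tilde g^\dagger W\tilde g$ is real and integrable, so all its
Fourier coefficients except the constant one vanish. It is thus equal to
$I(\tau)$ on the whole circle. The form factors defined by
\begin{equation}
g=\phi\,\tilde g/\bar R^{1/2}
\end{equation}
satisfy (A), have the prescribed moments, and give
$\Rp=R\,I(\tau)/\bar R\leq R$. This proves the assertion.

\subsection{The matrix $\Omega$}
\label{s:Omega}

To calculate $I$ we put $h_k=\theta_kg_k$, so that the quantity to be minimized
is $\av{h^\dagger Gh}$. A function $h_k\in H^2$ has this form precisely when it
has the zeros of $\theta_k$ in the disk. That is equivalent to
$\av{\chi^*h_k}=0$ for the functions
\begin{equation}
\label{chi}
\chi=z^j\quad\left(0\leq j<\lfloor k/2\rfloor\right)\,,\qquad
\chi=\frac{z^j}{(1+rz)^{j+1}}\quad\left(0\leq j<\lfloor(n-k)/2\rfloor\right),
\end{equation}
because these averages are the Taylor coefficients of $h_k$ at $0$ and at $-r$.
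For $r=1$ we have $B=1$ and the second family is omitted. The remaining
conditions are $\av{\theta_k^*h_k}=\tau_k$.

Each condition is labeled by a pair $(k,\chi)$. We put the pairs
$(k,\theta_k)$ in group 1 and those of \Eq{chi} in group 2. The conditions are
linearly independent, since Taylor coefficients at distinct points can be
prescribed independently. We have $\av{\chi^*h_k}=\av{v^\dagger Gh}$ with
$v_l=K_{lk}\chi$, and the scalar products of these vectors $v$ form the
positive matrix
\begin{equation}
\label{T}
T_{(k,\chi),(l,\chi')}=K_{kl}\oint\frac{dz}{2\pi iz}\,\chi(1/z)\,\chi'(z)\,.
\end{equation}
The minimizing $h$ is a linear combination of the $v$, since a component
orthogonal to them increases the norm without affecting the conditions. Its
squared norm is therefore $(\tau,0)\,T^{-1}(\tau,0)^\top$. Inverting $T$ by
blocks we obtain $I(\tau)=\tau^\top\Omega^{-1}\tau$, with
\begin{equation}
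\label{Omega}
\Omega=T_{11}-T_{12}\,T_{22}^{-1}\,T_{21}\,.
\end{equation}
This completes the proof of \Eq{main}. For $r<1$ the integrals in \Eq{T} are
sums of residues at $0$ and $-r$, so that $\Omega$ is a rational function of
$r$.

The largest value of $\tau_k^2$ on the ellipsoid is $\Omega_{kk}\bar R$. The
matrix subtracted in \Eq{Omega} is positive semidefinite and
$(T_{11})_{kk}=K_{kk}$, so
\begin{equation}
\label{single}
\tau_k^2\leq\Omega_{kk}\bar R\leq K_{kk}\bar R\,.
\end{equation}
For $k=0$ this and \Eq{K00} give \Eq{dipole}.

\subsection{Spins up to 2}

The matrix $\Omega$ splits into two blocks, for even and odd $k$. A block with a
single index has $W=G$, and contributes $\tau_k^2/K_{kk}$ to $I$. This settles
$s=1/2$, $s=1$ and the odd block of $s=3/2$.

The other blocks with $s\leq2$ have two indices $k$ and $l=k+2$, with
$\theta_k=B$ and $\theta_l=z$. We rescale the components so that $K$ has unit
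diagonal, and put $\rho=K_{kl}/\sqrt{K_{kk}K_{ll}}$ and $c=\sqrt{1-r^2}$. Taking
$c/(1+rz)$ and $1$ as the functions of group 2, we find
\begin{equation}
T_{11}=\begin{pmatrix}1&\rho c^2\\\rho c^2&1\end{pmatrix},\qquad
T_{12}=\begin{pmatrix}0&\rho r\\-\rho rc&0\end{pmatrix},\qquad
T_{22}=\begin{pmatrix}1&\rho c\\\rho c&1\end{pmatrix}.
\end{equation}
With $\Delta=1-\rho^2c^2$, the rescaled block of $\Omega$ is
\begin{equation}
\frac1\Delta\begin{pmatrix}1-\rho^2&\rho c^2(1-\rho^2)\\
\rho c^2(1-\rho^2)&1-\rho^2+\rho^2r^4\end{pmatrix}.
\end{equation}
Its determinant is $1-\rho^2$, and its contribution to $I$ is
\begin{equation}
\label{block}
\frac{\Delta}{1-\rho^2}\,\frac{\tau_k^2}{K_{kk}}
+\frac1\Delta\left(\frac{\tau_l}{\sqrt{K_{ll}}}
-\rho c^2\frac{\tau_k}{\sqrt{K_{kk}}}\right)^2.
\end{equation}
By \Eq{Kexamples}, both blocks of $s=2$ have $\rho=\sqrt{3/35}$. For $s=3/2$ we
have $\rho=1/5$, which gives \Eq{main32}. The largest spin-3/2 anapole moment is
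therefore exactly
\begin{equation}
|F_0(0)|_{\max}=\frac{m^2}{\Lambda^4}
\left[\frac{45\,(1+r)^7\,\bar R}{16\,(24+r^2)}\right]^{1/2}.
\end{equation}
It is reached only for $F_1(0)=0$ and
$F_2(0)/F_0(0)=\frac15\sqrt{1-4m^2/\Lambda^2}$. This ratio differs from the
value $1/3$ of Ref.\ \cite{nieves} and from the value $1$ of the lowest
dimension operator, so neither of those vertices can attain the maximum.

\subsection{Arbitrary spin}

For a light particle $r\simeq m^2/\Lambda^2$ is small, and $B=z+O(r)$ uniformly
on the circle. The degree $\lfloor(n-k)/2\rfloor+\lfloor k/2\rfloor$ of
$\theta_k$ is constant within each block, so $W=G+O(r)$ uniformly. It follows
from \Eq{I} that, at fixed spin,
\begin{equation}
\label{light}
\Omega=K+O(m^2/\Lambda^2)\,,
\end{equation}
with $K$ given by \Eq{K}. The limits $K_{kk}\bar R$ in \Eq{single}, and with
them \Eq{dipole}, are thus attained up to a factor $1+O(m^2/\Lambda^2)$.

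In particular, an anapole moment of order $1/\Lambda^2$ requires $\bar R$ to be
at least of order $(\Lambda/m)^{4s-2}$. The power is the one suggested by the
growth of the longitudinal polarizations. Equation (\ref{dipole}) shows that no
choice of the higher multipoles or of the momentum dependence can avoid it.

At the other end, $\Lambda=2m$, we have $\theta_k=z^{\lfloor k/2\rfloor}$. Let
$\hat e_k$ be the part of $e_k$ orthogonal to $e_0,\ldots,e_{k-1}$. Then
$e_k-\hat e_k$ is a combination of $\hat e_{k-2},\hat e_{k-4},\ldots$, and
\begin{equation}
\sum_k\theta_kg_k\,e_k=\sum_k\theta_k\hat g_k\,\hat e_k\,,
\end{equation}
where $\hat g_k-g_k$ is a combination of $zg_{k+2},z^2g_{k+4},\ldots$ with
constant coefficients. This triangular substitution is invertible in $H^2$ and
preserves the values at $z=0$. It turns $g^\dagger Wg$ into
$\sum_k\|\hat e_k\|^2|\hat g_k|^2$, whose average is least for constant
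$\hat g_k$. With the norms found in Appendix \ref{a:norms}, the allowed region
for $\Lambda=2m$ is
\begin{equation}
\label{heavy}
\sum_{\ell=1}^{2s}\frac{(2s+\ell+1)!\,(2s-\ell)!}{[(2s)!]^2}\,
\frac{4^{\ell-1}(\ell+1)}{\ell(2\ell+1)}\binom{2\ell}{\ell}^{-2}
\tau_{\ell-1}^2\leq\bar R\,.
\end{equation}
For $s=3/2$ the coefficients are $10/9$, $2/3$ and $16/15$, in agreement with
\Eq{main32} at $r=1$.

\subsection{Poles and integral constraints}

Vector bound states may produce simple poles at known positions $z_i$, with
$0<t_i<\Lambda^2$. Multiplication by $\prod_i(z-z_i)/(1-z_iz)$ removes the
poles and does not change $\Rp$. The exact region is then \Eq{main} with
$\bar R$ replaced by $\bar R/\prod_iz_i^2$.

It may also happen that we know only an upper limit on the integral
$L=\Lambda^2\int_{\Lambda^2}^\infty dt\,R/t^2$, for instance from the slope of
the vacuum polarization. Since $L=\frac\pi2\av{R|\sin\vartheta|}$ and
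$\av{\ln|\sin\vartheta|}=-\ln2$, the inequality between the arithmetic and
geometric means gives $\bar R\leq4L/\pi$. Equality holds for
$R\propto1/|\sin\vartheta|$. The exact region for given $L$ is therefore
\Eq{main} with $4L/\pi$ on the right-hand side.

\section{Discussion}
\label{s:discussion}

The same reasoning applies to a particle that is not self-conjugate, for which
all the terms of \Eq{rate} are present and $\nu=1$. In addition to \Eq{gtheta}
we define
\begin{equation}
g^M_k=\hat a^{\,n-k+1/2}\,\hat b^{\,k-1/2}M_k\,,\qquad
g^E_k=\tfrac12\,\hat a^{\,n-k+1/2}\,\hat b^{\,k-3/2}E_k\,.
\end{equation}
The second term of \Eq{rate} is then $g^{M\dagger}Wg^M$. The third has the same
form in $g^E$, with $n$ replaced by $N$ in $e_k$ and $\theta_k$, and with $G$
calculated in the norm $\|\cdot\|_0$. By \Eq{Ek}, the $H_k$ are analytic if and
only if $E_k=M_k$ at $t=4m^2$, that is,
\begin{equation}
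\label{threshold}
2g^E_k(-r)=\sqrt r\,g^M_k(-r)\qquad(k=0,\ldots,N)\,.
\end{equation}
For $r=1$ there is no such condition, because $a^2$ is then outer.

These relations are preserved when all the $g$'s are multiplied by $z$ or by
$\phi^{\pm1}$. The proof in Section \ref{s:region} therefore applies without
change, with the minimum taken subject to them. Since
$g_k(-r)=\av{\chi^*h_k}$ for $\chi=\theta_k/(1+rz)$, they add $N+1$ vectors to
group 2 in Section \ref{s:Omega}. The exact region for all $6s+1$ moments is
thus again an ellipsoid, given by \Eq{Omega} with the enlarged matrix of scalar
products. The anapole moments enter it through the separate term
$2\tau^\top\Omega^{-1}\tau$.

For the charge and the magnetic moment we can give a simple limit that holds for
all spins. We evaluate $f_M$ and $f_E$ at $X=Y=1/2$, where only $k=0$
contributes. The Schwarz inequality gives
\begin{equation}
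|a^nM_0|^2\leq K_{00}\|f_M\|^2\,,\qquad
|a^NE_0|^2\leq4^{-N}\binom{2N}{N}\|f_E\|_0^2
=\frac{K_{00}}{4\omega}\|f_E\|_0^2\,,
\end{equation}
where $\omega=2s/(2s+1)$. By (U), the functions
$\psi_1=g^M_0/(\sqrt{K_{00}}\,\phi)$ and
$\psi_2=2\sqrt\omega\,g^E_0/(\sqrt{K_{00}}\,\phi)$ then satisfy
$|\psi_1|^2+|\psi_2|^2\leq1$. For $r<1$ the combination
$\psi=\psi_2-\sqrt{\omega r}\,\psi_1$ vanishes at $z=-r$. Applying the Schwarz
inequality to its Taylor series at that point, we get
\begin{equation}
\psi(0)^2\leq\frac{r^2}{1-r^2}\,(1+\omega r)
\left[1-\psi_1(0)^2-\psi_2(0)^2\right].
\end{equation}
With $\tilde Z=Z/(1+r)$, \Eq{ab} shows that $\psi_1(0)$ and $\psi_2(0)$ are
$\mu$ and $\sqrt{\omega r}\,\tilde Z$ divided by
$[K_{00}(1+r)r^n\bar R]^{1/2}$. Therefore
\begin{equation}
\label{ellipse}
\mu^2+\omega r\tilde Z^2+\frac{\omega(1-r^2)}{r(1+\omega r)}(\mu-\tilde Z)^2
\leq\binom{4s}{2s-1}(1+r)\left(\frac r4\right)^{2s-1}\bar R\,.
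\end{equation}
For $r=1$ this follows directly from $\psi_1(0)^2+\psi_2(0)^2\leq1$. Minimizing
the left-hand side over $\mu$ gives
\begin{equation}
\label{charge}
Z^2\leq\binom{4s}{2s-1}\frac{(1+r)^3(\omega+r)}{\omega(1+\omega r)}
\left(\frac r4\right)^{2s-1}\bar R
=\binom{4s}{2s-1}\left(\frac{m}{2\Lambda}\right)^{4s-2}\bar R\,[1+O(r)]\,.
\end{equation}

The leading coefficient is optimal. To see this we take $F_k=H_k=0$ and
\begin{equation}
g^M_k=\frac{K_{k0}}{K_{00}}\,\frac{Z\,\phi}{[(1+r)r^n\bar R]^{1/2}}\,,
\end{equation}
which gives the charge $Z$. Then $g^E=g^M/2\hat b$, and
$|\hat b|^{-2}\leq4m^2/\Lambda^2$ on the cut. Using $W=G+O(r)$ we find
$\Rp=RZ^2[1+O(r)]/(K_{00}r^n\bar R)$ uniformly. Condition (U) thus holds for all
charges up to the limit (\ref{charge}), apart from a factor $1+O(r)$.

For $s>1/2$ and fixed $\Lambda$ and $\bar R$, \Eq{charge} forces the charge to
vanish with the mass, in accordance with the Weinberg-Witten theorem\cite{ww}.
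For fixed charge it is an upper limit on $\Lambda/m$. If $\bar R$ is taken to be
at most of order $1/e^2$, that limit scales as $(eZ)^{-1/(2s-1)}$. This is the
scaling of the cutoff found by Porrati and Rahman\cite{porrati} from effective
Lagrangians. Here the scale is defined by the first singularity of the form
factors, and the best coefficient is determined. Moreover, if a light particle
carries a fixed fraction of the largest allowed charge, \Eq{ellipse} requires
$\mu=Z[1+O(m/\Lambda)]$. Its gyromagnetic ratio $\mu/sZ$ then approaches the
value $1/s$ proposed by Belinfante\cite{belinfante}.

\section{Conclusions}

Lorentz invariance, gauge invariance and the Majorana condition fix the form of
the electromagnetic vertex function. We have determined which values of its
static coefficients are compatible, in addition, with analyticity and with the
unitarity limit on pair production. For every spin and every $\Lambda\geq2m$
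they fill the ellipsoid (\ref{main}), which for spin 3/2 is \Eq{main32}. The
same construction gives the region for all the moments of a charged particle.

The limits are optimal with respect to (A) and (U), in the sense that we have
exhibited form factors for every point of the region. We do not claim that every
point is realized by a field theory, and information on the elastic scattering
of the pair could reduce the region. The limits do not apply if the cut begins
below $4m^2$, as it does when lighter charged particles contribute to the form
factors. Within their domain they can be used to test any proposed set of
moments, such as those of a dark matter candidate, against a single average of
the spectral function of the charged sector.

\appendix
\section{Reduction to the basis of bilinears}
\label{a:basis}

We use two-component spinors, as in the massive spinor formalism of
Ref.\ \cite{ahh}. Let $\lambda$ and $\lambda'$ be the undotted parts of $u$ and
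$\bar u'$. By the Dirac equation the dotted parts are obtained by multiplication
with $p/m$ and $p'/m$. The spin-$s$ wave functions, in the multispinor or the RS
form, are then polynomials in the momentum and of degree $N$ in $\lambda$ or
$\lambda'$. After contraction with an auxiliary vector $\zeta_\mu$, the matrix
element of a polynomial covariant is an invariant polynomial in
$\lambda,\lambda',p,p',\zeta$.

By the first fundamental theorem for $SL(2)$, such an invariant is obtained by
contracting all the spinor indices in pairs. It is thus a sum of products of
traces and of open chains that end on $\lambda$ or $\lambda'$, each containing
an even number of vectors. Only three different vectors are available. The
anticommutation relations therefore reduce the traces to scalar products, and
the chains to those with zero or two vectors.

Since the degrees in $\lambda$ and $\lambda'$ are equal, there are as many
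chains with two ends $\lambda$ as with two ends $\lambda'$. The Schouten
identity $|\lambda\rangle\langle\lambda'|-|\lambda'\rangle\langle\lambda|
=\av{\lambda'\lambda}$ gives, for any matrices $C$ and $D$,
\begin{equation}
\av{\lambda|C|\lambda}\av{\lambda'|D|\lambda'}
=\av{\lambda|C|\lambda'}\av{\lambda|D|\lambda'}
+\av{\lambda'\lambda}\av{\lambda|CD|\lambda'}\,,
\end{equation}
which eliminates those chains in pairs. After a further use of the
anticommutation relations, the chains that remain are $\av{\lambda'\lambda}$,
$\av{\lambda'|p'p|\lambda}$, $\av{\lambda'|\zeta p|\lambda}$ and
$\av{\lambda'|p'\zeta|\lambda}$. These are constant multiples of $S\pm iP$ and
$\zeta\cdot(V\pm A)$. No step involves a division by a function of $t$. The
expression is linear in $\zeta$, so
\begin{equation}
j^\mu=V^\mu f_V+A^\mu f_A+Q^\mu f_Q+q^\mu f_q\,,
\end{equation}
where the $f$'s are homogeneous polynomials in $S$ and $P$, of degrees
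$n,n,N,N$. Their coefficients are analytic wherever the original ones are. They
are also unique: by \Eq{bilinears}, $j^\pm$ determine $f_V$ and $f_A$, after
which $j^0$ and $j^3$ determine $f_Q$ and $f_q$.

Finally, $q\cdot V=q\cdot Q=0$, and current conservation reads
$2imPf_A+tf_q=0$. Comparing the coefficients of each monomial shows that
$f_A/t$ has analytic coefficients. Putting $f_A=2mtf_F$, $f_V=2mf_M$ and
$f_Q=f_H$, we arrive at \Eq{general}.

\section{Norms of the multipoles}
\label{a:norms}

For $\xi'=\xi$ of unit norm, the expectation value of a spin operator $O$ is a
function on the sphere of spin directions. Let $u$ be the cosine of the polar
angle and $\varphi$ the azimuth. Then $X+Y=1$, $X-Y=u$ and
$x'y=\frac12\sqrt{1-u^2}\,e^{i\varphi}$. The norm $\|f\|^2$ is
${\rm Tr}\,O^\dagger O$ for the operator whose expectation value is $x'yf$.

The correspondence commutes with rotations, and each rank $\ell=0,\ldots,N$
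occurs once among the operators. By Schur's lemma different ranks are
orthogonal. For a spherical component of rank $\ell$, ${\rm Tr}\,O^\dagger O$ is
a constant $c_\ell$ times the integral over $u$ of the squared modulus of the
expectation value. To find $c_\ell$ we take the $\ell$th power of the spin
raising operator, whose expectation value is $(x'y)^\ell N!/(N-\ell)!$. We have
\begin{equation}
{\rm Tr}\,O^\dagger O=(\ell!)^2\sum_j\binom{j+\ell}{\ell}\binom{N-j}{\ell}
=(\ell!)^2\binom{N+\ell+1}{2\ell+1}\,,\qquad
\int_{-1}^1du\,|x'y|^{2\ell}=\frac{2(\ell!)^2}{(2\ell+1)!}\,,
\end{equation}
and hence $c_\ell=(N+\ell+1)!\,(N-\ell)!/[2(N!)^2]$.

The function $x'y\,P'_\ell(u)$, with $P_\ell$ the Legendre polynomial, has rank
$\ell$. Since $e_k=i^ku^k$, it follows that $\hat e_{\ell-1}$ is $i^{\ell-1}$
times $P'_\ell(u)$ divided by its leading coefficient
$2^{-\ell}\ell\binom{2\ell}{\ell}$. This also shows that $F_{\ell-1}(0)$ gives
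the leading term at small $b$ of the anapole amplitude of rank $\ell$. Using
$\int_{-1}^1du\,(1-u^2)(P'_\ell)^2=2\ell(\ell+1)/(2\ell+1)$, we obtain
\begin{equation}
\|\hat e_{\ell-1}\|^2=2c_\ell\,\frac{4^{\ell-1}(\ell+1)}{\ell(2\ell+1)}
\binom{2\ell}{\ell}^{-2}\,,
\end{equation}
which is the coefficient in \Eq{heavy}.

\begin{thebibliography}{99}

\bibitem{spinhalf} J. F. Nieves, Phys. Rev. D {\bf 26}, 3152 (1982);
B. Kayser, Phys. Rev. D {\bf 26}, 1662 (1982).

\bibitem{boudjema} E. E. Radescu, Phys. Rev. D {\bf 32}, 1266 (1985);
F. Boudjema, C. Hamzaoui, V. Rahal and H. C. Ren, Phys. Rev. Lett. {\bf 62},
852 (1989); F. Boudjema and C. Hamzaoui, Phys. Rev. D {\bf 43}, 3748 (1991).

\bibitem{nieves} J. F. Nieves, \emph{Electromagnetic properties of spin-3/2
Majorana particles}, arXiv:1308.5889.

\bibitem{choi} S. Y. Choi, J. Jeong, D. W. Kang and S. Shin, arXiv:2401.02855.

\bibitem{ibarra} A. Ibarra and O. Yonar, arXiv:2610.29598.

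\bibitem{fbw} For the construction in the Fierz-Bargmann-Wigner basis, see
Phys. Rev. D {\bf 1}, 1380 (1970).

\bibitem{bases} S. Cotogno, C. Lorc\'e, P. Lowdon and M. Morales,
arXiv:1912.08749; H. Huang, T. Tan, Y.-N. Wang and J.-H. Yu, arXiv:2605.04030.

\bibitem{spectral} For the contribution of pairs of arbitrary spin to the photon
spectral function, see Phys. Rev. {\bf 177}, 2159 (1969).

\bibitem{meiman} N. N. Meiman, Sov. Phys. JETP {\bf 17}, 830 (1963);
S. Okubo, Phys. Rev. D {\bf 3}, 2807 (1971); C. G. Boyd, B. Grinstein and
R. F. Lebed, Phys. Rev. Lett. {\bf 74}, 4603 (1995).

\bibitem{guiasu} I. Guiasu and E. E. Radescu, Phys. Rev. D {\bf 18}, 1728
(1978).

\bibitem{helson} H. Helson and D. Lowdenslager, Acta Math. {\bf 99}, 165 (1958).

\bibitem{duren} P. L. Duren, \emph{Theory of $H^p$ Spaces} (Academic Press,
New York, 1970), Chaps.\ 2 and 3.

\bibitem{ww} S. Weinberg and E. Witten, Phys. Lett. B {\bf 96}, 59 (1980).

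\bibitem{porrati} M. Porrati and R. Rahman, Nucl. Phys. B {\bf 814}, 370 (2009).

\bibitem{belinfante} F. J. Belinfante, Phys. Rev. {\bf 92}, 997 (1953).

\bibitem{ahh} N. Arkani-Hamed, T.-C. Huang and Y.-t. Huang, arXiv:1709.04891.

\end{thebibliography}
\end{document}
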